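# A Classification of Constancy-Based Importance Values in Boolean Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The importance of a set of variables in a Boolean function can be measured by how constant the function becomes once these variables are known. Harder, Jantsch, Baier and Dubslaff showed that the resulting games satisfy their axioms for importance values when constancy is measured quadratically, and left all other constancy measures open. We prove that a constancy measure $\kappa$ satisfies the axioms for every number of variables if and only if $\kappa$ is differentiable on $(0,1)$ and $u\kappa'(u)$ is convex. The same criterion is necessary and sufficient for the induced Shapley and Banzhaf values, and we give the exact criterion for every semivalue. In particular, the logarithmic measure qualifies and the absolute-value measure does not. We also determine which of these values obey the chain rule and which preserve ranks, and we answer both questions for blame and for the dominating and rectifying games.

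## 1 Introduction

Circuits, voting rules and binary classifiers are described by Boolean functions, and a basic question about such a function is how much each input matters. Two well-known answers are the *influence* [Ben-Or and Linial, 1985] and the *blame* [Chockler and Halpern, 2004]. Hammer, Kogan and Rothblum [2000] (HKR) gave a game-theoretic answer. They score a coalition of variables by the expected constancy of the function after the coalition has been assigned random values. Constancy is quantified by a convex function $\kappa$, and a Shapley or Banzhaf value then rates the individual variables.

Harder, Jantsch, Baier and Dubslaff [2023] (HJBD) compare such notions through five axioms, which define *importance value functions (IVFs)*. They prove that HKR's games satisfy four of the axioms for every $\kappa$. For quadratic $\kappa$, they also prove the fifth axiom and a chain rule. They leave open whether any other $\kappa$ satisfies the fifth axiom, and we know of no later progress on this question. We settle it by an exact criterion.

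The fifth axiom turns out to be a data processing inequality for the Jensen gap of $\kappa$. Such inequalities have been studied for Bregman divergences on a binary alphabet. Monotonicity of $u^2\kappa''(u)$, the smooth form of our criterion, appears in other notation in [Jiao et al., 2014]. Harremoës [2017a; 2017b] shows that data processing forces differentiability and reduces it to dilations about the endpoints. We adapt these two ideas to Jensen gaps. The additional difficulty is that Shapley and Banzhaf values average over coalitions, which could conceal a violation. In voting theory, the chain rule corresponds to the composition property that characterizes the Banzhaf index [Owen, 1978; Dubey et al., 2005].

**Contributions and outline.** Our main result characterizes the constancy measures that induce IVFs (Section 3). We then classify the chain-rule decomposable and the rank-preserving values obtained from HKR's games (Section 4), and do the same for HJBD's other families (Section 5). Table 1 collects the principal cases. Proofs are in the appendix.

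| Family | IVF | Weak chain rule | Weakly rank preserving |
|---|---|---|---|
| $\mathbf{Bz}\circ \mathrm H^\kappa$ | $u\kappa'(u)$ exists and is convex | $\kappa=\kappa_{\rm quad}$ | $\kappa=\kappa_{\rm quad}$ |
| $\mathbf{Sh}\circ \mathrm H^\kappa$ | $u\kappa'(u)$ exists and is convex | never | never |
| $\mathbf B^\rho$ | always† | $\rho=\rho_{\rm step}$† | $\rho=\rho_{\rm step}$ |
| $\mathbf{MB}^\rho$ | always† | $\rho(k)=\lambda^k$ | $\rho(k)=\lambda^k$ |
| $\mathfrak E^\mu\circ\omega$ | always† | $\mu$ is a point mass | at most one support point in $(0,1)$ |

*Table 1: Necessary and sufficient conditions for a property to hold for every number of variables. Entries marked † are due to HJBD, who also proved the sufficiency of $\kappa_{\rm quad}$, $\rho_{\rm step}$, $\lambda^k$ and, in the last row, the Banzhaf value.*

## 2 Preliminaries

We use the notation of HJBD, but allow the finite set $X$ of $n=|X|$ variables to vary.

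**Boolean functions.** For $f\colon\{0,1\}^X\to\{0,1\}$, we write $f_{\mathbf a}$ for the cofactor under a partial assignment $\mathbf a$, $\mathtt{dep}(f)$ for the set of variables on which $f$ depends, and $\mathbb E[f]$ for the uniform mean. The influence is $\mathbf I_x(f)=\mathbb E[f_{x/1}\oplus f_{x/0}]$. A function of $k$ variables has its mean in the grid $G_k=\{i2^{-k}:0\le i\le 2^k\}$. Elements of these grids are called *dyadic*.

**Modular decompositions.** A function $f$ is *modular* in a non-constant $g$ if $f=g f_{g/1}\lor\overline g f_{g/0}$ for functions $f_{g/1},f_{g/0}$ that depend on no variable of $\mathtt{dep}(g)$. It is *monotonically modular* in $g$ if also $f_{g/1}\ge f_{g/0}$. We set $f[g/x]=xf_{g/1}\lor\overline xf_{g/0}$. We allow a variable of $g$ to serve as the placeholder $x$, whereas HJBD reserve a spare one. This only affects the count of variables in statements about a single $X$.

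We say that $f$ *encapsulates* $h$ on $g$ if both are monotonically modular in $g$ and $f_{g/1}\ge h_{g/1}\ge h_{g/0}\ge f_{g/0}$.

**Importance value functions.** A map $(x,f)\mapsto\mathfrak I_x(f)$ is an *IVF* if it satisfies:

- (Bound) $0\le\mathfrak I_x(f)\le1$.
- (Dum) $\mathfrak I_x(f)=0$ for $x\notin\mathtt{dep}(f)$.
- (Dic) $\mathfrak I_x(x)=\mathfrak I_x(\overline x)=1$.
- (Type) $\mathfrak I_x(f)=\mathfrak I_{\sigma(x)}(\sigma f)=\mathfrak I_x(f[y/\overline y])$ for all permutations $\sigma$ and variables $y$.
- (ModEC) $\mathfrak I_x(f)\ge\mathfrak I_x(h)$ if $f$ encapsulates $h$ on $g$ and $x\in\mathtt{dep}(g)$.

Two further properties concern all $f$ modular in $g$ and all $x,y\in\mathtt{dep}(g)$. The map $\mathfrak I$, which need not be an IVF, is

- *chain-rule decomposable* if $\mathfrak I_x(f)=\mathfrak I_x(g)\,\mathfrak I_g(f)$, where $\mathfrak I_g(f)=\mathfrak I_x(f[g/x])$;
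- *rank preserving* if $\mathfrak I_x(g)\ge\mathfrak I_y(g)$ implies $\mathfrak I_x(f)\ge\mathfrak I_y(f)$.

The *weak* variants ask this only for monotonically modular $f$. For $\mathfrak I\ge0$, the (weak) chain rule implies (weak) rank preservation. The influence is a chain-rule decomposable IVF [HJBD].

**Cooperative game mappings.** A *CGM* $\tau$ assigns a game $\tau_f\colon2^X\to\mathbb R$ to each $f$. Let $\partial_x\tau_f(S)=\tau_f(S\cup\{x\})-\tau_f(S\setminus\{x\})$. The CGM is *importance inducing* if

- each map $(x,f)\mapsto\partial_x\tau_f(S)$ satisfies Bound, Dum, Dic and ModEC, and
- $\tau_f(S)=\tau_{\sigma f}(\sigma(S))=\tau_{f[y/\overline y]}(S)$ always holds.

It is (weakly) chain-rule decomposable if each of these maps is.

An *expectation of contributions* is given by $\mathfrak E_x(v)=\sum_{S\subseteq X\setminus\{x\}}c(|S|)\,\partial_xv(S)$, where the weights $c(|S|)$ form a probability distribution. We write $(\mathfrak E\circ\tau)_x(f)=\mathfrak E_x(\tau_f)$. By averaging, each of the five conditions on $\tau$ gives the corresponding axiom for $\mathfrak E\circ\tau$.

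**Semivalues.** A probability measure $\mu$ on $[0,1]$ defines the *semivalue* $\mathfrak E^\mu$ with weights
$$c(k)=\int q^k(1-q)^{n-1-k}\,d\mu(q).$$
Semivalues are exactly the families of expectations of contributions that are unaffected by adding dummy variables [Dubey et al., 1981]. The Banzhaf value $\mathbf{Bz}$ belongs to the point mass $\delta_{1/2}$, and the Shapley value $\mathbf{Sh}$ to the uniform measure.

**Constancy measures.** A *constancy measure* is a convex $\kappa\colon[0,1]\to[0,1]$ with $\kappa(0)=1$, $\kappa(1/2)=0$ and $\kappa(u)=\kappa(1-u)$. It is continuous on $(0,1)$ but may jump at the endpoints. Examples are

- $\kappa_{\rm quad}(u)=(2u-1)^2$ and $\kappa_{\rm abs}(u)=|2u-1|$,
- $\kappa_{\log}(u)=1+u\log_2u+(1-u)\log_2(1-u)$,
- $\kappa_{\rm ind}$, the indicator function of $\{0,1\}$.

HKR's mapping is
$$\mathrm H^\kappa_f(S)=\mathbb E_{\mathbf a\in\{0,1\}^S}\big[\kappa(\mathbb E[f_{\mathbf a}])\big].$$
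Our starting point is the following result.

**Theorem (HJBD).** *For every $\kappa$, we have $\mathrm H^\kappa_f=\mathrm H^\kappa_{\overline f}$, and $\mathrm H^\kappa$ meets all conditions of an importance-inducing CGM except possibly ModEC. The CGM $\mathrm H^{\kappa_{\rm quad}}$ is importance inducing and chain-rule decomposable.*

## 3 Importance-Inducing Constancy Measures

In this section, we translate ModEC into inequalities for $\kappa$ and solve them.

### 3.1 Jensen Gaps

**Definition 1.** The *Jensen gap* of a function $\varphi$ is
$$J_\varphi(u,v)=\tfrac12\varphi(u)+\tfrac12\varphi(v)-\varphi\big(\tfrac{u+v}2\big).$$
We abbreviate $J=J_\kappa$ and write $T_{t,s}u=t+(s-t)u$.

Contributions in HKR's games are averages of Jensen gaps. Embedding a function as a module applies an affine map to both arguments:

**Lemma 1.** *Let $f$ be modular in $g$, $x\in\mathtt{dep}(g)$ and $S\subseteq X\setminus\{x\}$. For independent uniform assignments $\mathbf a$ over $S\cap\mathtt{dep}(g)$ and $\mathbf b$ over $S\setminus\mathtt{dep}(g)$, put*
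$$u=\mathbb E[g_{\mathbf a;x/0}],\quad v=\mathbb E[g_{\mathbf a;x/1}],\quad t=\mathbb E[(f_{g/0})_{\mathbf b}],\quad s=\mathbb E[(f_{g/1})_{\mathbf b}].$$
*Then $\partial_x\mathrm H^\kappa_f(S)=\mathbb E[J(T_{t,s}u,T_{t,s}v)]$. Moreover, $\partial_x\mathrm H^\kappa_g(S)=\mathbb E[J(u,v)]$ and $\partial_x\mathrm H^\kappa_{f[g/x]}(S)=\mathbb E[J(t,s)]$.*

For a single set $X$, this yields a finite system of linear inequalities in the values of $\kappa$:

**Proposition 1.** *On $n$ variables, $\mathrm H^\kappa$ is importance inducing if and only if*
$$J(T_{t,s}u,T_{t,s}v)\ge J(T_{t',s'}u,T_{t',s'}v)$$
*whenever $a+b=n-1$, $u,v\in G_a$, and $t\le t'\le s'\le s$ lie in $G_b$.*

**Example.** Let $\kappa=\kappa_{\rm abs}$, $g=xy$ and $h=g\lor zw$. Then $g$ encapsulates $h$ on $g$, but
$$\partial_x\mathrm H^\kappa_g(\varnothing)=J(0,\tfrac12)=0<\tfrac14=J(\tfrac14,\tfrac58)=\partial_x\mathrm H^\kappa_h(\varnothing).$$
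The violation survives averaging if $y$ is replaced by $y_1\oplus y_2\oplus y_3$. Under $\mathfrak E^{\delta_q}$, the value of $x$ is then $q^3/2$ in $g$ and $(1-q)^2/4+q^4(4-q)/8$ in $h$. Thus its Banzhaf value rises from $16/256$ to $23/256$, and its Shapley value from $10/80$ to $13/80$.

### 3.2 The Characterization

**Theorem 1.** *For a constancy measure $\kappa$, the following are equivalent:*

1. *$\mathrm H^\kappa$ is importance inducing for every $X$.*
2. *$\mathbf{Bz}\circ\mathrm H^\kappa$ is an IVF for every $X$.*
3. *$\mathbf{Sh}\circ\mathrm H^\kappa$ is an IVF for every $X$.*
4. *$\kappa$ is differentiable on $(0,1)$, and $u\mapsto u\kappa'(u)$ is convex there.*

For a general semivalue, the answer depends only on the mass of $\mu$ at $1$. The extreme case $\mu=\delta_1$ gives the influence for every $\kappa$. The other cases use a relaxed form of convexity.

**Definition 2.** For $\eta\ge0$, call $\kappa$ *$\eta$-regular* if it is differentiable on $(0,1)$ and $\psi(u)=u\kappa'(u)$ satisfies $J_\psi(u,v)\ge-\eta|u-v|$ for all $u,v\in(0,1)$.

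**Theorem 2.** *Let $m=\mu(\{1\})<1$ and $V=\mathfrak E^\mu\circ\mathrm H^\kappa$. Then $V$ is an IVF for every $X$ if and only if $\kappa$ is $\frac m{1-m}$-regular. If this fails, there are monotone functions $g,g'$ on disjoint sets of variables and $x\in\mathtt{dep}(g)$ with $V_x(gg')>V_x(g)$.*

Restricting attention to monotone functions therefore admits no further constancy measures.

**Corollary 1.** *The measures $\kappa_{\log}$ and $\kappa_{\rm ind}$ satisfy the conditions of Theorem 1. Among the measures $|2u-1|^\alpha$ with $\alpha\ge1$, only $\alpha=2$ does. The value $\mathfrak E^\mu\circ\mathrm H^{\kappa_{\rm abs}}$ is an IVF for every $X$ only if $\mu=\delta_1$.*

For $\kappa_{\log}$, the contribution of $x$ is the mutual information between $x$ and $f$ given the coalition. In this case, ModEC is an instance of the classical data processing inequality.

## 4 Further Properties

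The optional properties leave much less freedom than the axioms. Neither theorem of this section assumes that the value in question is an IVF.

### 4.1 Chain-Rule Decomposability

Here we can work with a single set $X$ and arbitrary weights.

**Theorem 3.** *Let $n\ge4$, and let $\mathfrak E$ be an expectation of contributions with weights $c$. Consider the conditions*

- *(a) $c(n-1)=1$;*
- *(b) $c(k)=q^k(1-q)^{n-1-k}$ for some $q\in[0,1)$ and all $k$, and $\kappa=\kappa_{\rm quad}$ on $G_n$;*
- *(c) $\kappa(1/4)=0$, and $c(k)=0$ for all $k\le n-3$.*

*Then $\mathfrak E\circ\mathrm H^\kappa$ is chain-rule decomposable if and only if (a) or (b) holds. It is weakly chain-rule decomposable if and only if (a), (b) or (c) holds.*

Case (a) is the influence, and case (b) is the $q$-stable influence of $1-2f$ [O'Donnell, 2014]. Taking $c(0)=1$ gives a converse to HJBD's chain rule: for $n\ge4$, the CGM $\mathrm H^\kappa$ is weakly chain-rule decomposable only if it equals $\mathrm H^{\kappa_{\rm quad}}$.

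### 4.2 Rank Preservation

**Theorem 4.** *For $V=\mathfrak E^\mu\circ\mathrm H^\kappa$, the following are equivalent:*

1. *$V$ is rank preserving for every $X$.*
2. *$V$ is weakly rank preserving for every $X$.*
3. *One of these conditions holds:*
   - *(a) $\mu=\delta_1$;*
   - *(b) $\mu$ is a point mass and $\kappa=\kappa_{\rm quad}$;*
   - *(c) $\mu=\delta_0$ and $\kappa$ is strictly convex;*
   - *(d) $\mu(\{0,1\})=1$ and $\kappa=\kappa_{\rm ind}$.*

Thus the Banzhaf value preserves ranks only for $\kappa_{\rm quad}$, and the Shapley value never does.

## 5 Other Instances of Importance Value Functions

### 5.1 Blame

A *share function* is a non-increasing $\rho\colon\mathbb N\cup\{\infty\}\to[0,1]$ with $\rho(0)=1$ and $\rho(\infty)=\lim_k\rho(k)=0$. The share function $\rho_{\rm step}$ vanishes for $k\ge1$.

Given an assignment $\mathbf u$, let $k$ be the least size of a set $S\subseteq X\setminus\{x\}$ with $f(\mathrm{flip}_S(\mathbf u))\ne f(\mathrm{flip}_{S\cup\{x\}}(\mathbf u))$, and let $k=\infty$ if there is none. The *modified blame* $\mathbf{MB}^\rho_x(f)$ is the mean of $\rho(k)$ over all $\mathbf u$. The *blame* $\mathbf B^\rho_x(f)$ is defined in the same way, with the extra requirement $f(\mathrm{flip}_S(\mathbf u))=f(\mathbf u)$.

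HJBD prove that both are IVFs and that

- $\mathbf B^\rho$ is weakly chain-rule decomposable exactly for $\rho=\rho_{\rm step}$, in which case it is the influence;
- $\mathbf{MB}^\rho$ is chain-rule decomposable if $\rho(k)=\lambda^k$ with $0\le\lambda<1$.

They refute weak rank preservation of $\mathbf B^\rho$ for two share functions. We cover all of them:

**Theorem 5.** *With each property required for every $X$:*

1. *$\mathbf B^\rho$ is weakly rank preserving if and only if $\rho=\rho_{\rm step}$.*
2. *For $\mathbf{MB}^\rho$, rank preservation, the chain rule and their weak variants are equivalent. They hold if and only if there is $0\le\lambda<1$ with $\rho(k)=\lambda^k$ for all $k\geq 1$.*

### 5.2 Satisfiability-Biased Mappings

The *dominating CGM* has $\omega_f(S)=1$ if some assignment over $S$ forces $f$ to one, and $\omega_f(S)=0$ otherwise. HJBD prove that it is importance inducing and weakly chain-rule decomposable. The *rectifying CGM* is $\nu_f(S)=1-\omega_{\overline f}(X\setminus S)$.

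**Theorem 6.** *Let $\tau\in\{\omega,\nu\}$. With each property required for every $X$, the value $\mathfrak E^\mu\circ\tau$ is*

1. *weakly chain-rule decomposable if and only if $\mu$ is a point mass;*
2. *weakly rank preserving if and only if the support of $\mu$ has at most one point in $(0,1)$;*
3. *never rank preserving, and hence never chain-rule decomposable.*

## 6 Conclusion

One convexity condition decides whether a constancy measure induces importance values, both for the games themselves and for their Shapley and Banzhaf values. Among the resulting values, the chain rule singles out the stable influences. Proposition 1 and Theorem 3 concern a single set of variables, while the other classifications concern all finite sets at once. For the latter, we have not determined the least number of variables at which a given failure appears.

## A Notation and Tools

We call the variables in a coalition $S\subseteq X\setminus\{x\}$ *revealed*, and the other variables of $X\setminus\{x\}$ *hidden*. Since $\mathbb E[f_{\mathbf a}]$ is the average of $\mathbb E[f_{\mathbf a;x/0}]$ and $\mathbb E[f_{\mathbf a;x/1}]$,
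$$\partial_x\mathrm H^\kappa_f(S)=\mathbb E_{\mathbf a\in\{0,1\}^S}\big[J(\mathbb E[f_{\mathbf a;x/0}],\mathbb E[f_{\mathbf a;x/1}])\big].\tag{A.1}$$
By convexity, $J\ge0$. For $u<v$, we have $J(u,v)=0$ exactly when $\kappa$ is affine on $[u,v]$.

Write $V^q=\mathfrak E^{\delta_q}\circ\mathrm H^\kappa$. This is the mean of (A.1) when variables are revealed independently with probability $q$, and the same formula defines it for $[0,1]$-valued functions. On Boolean functions, $V^1=\mathbf I$. For $V=\mathfrak E^\mu\circ\mathrm H^\kappa$ and $m=\mu(\{1\})$, we therefore have
$$V_x(f)=m\,\mathbf I_x(f)+\int_{[0,1)}V^q_x(f)\,d\mu(q).\tag{A.2}$$

**Functions with prescribed means.** For a block of fresh variables $r_1,\dots,r_k$ and $p\in G_k$, let
$$U=\sum_i2^{-i}r_i,\qquad C_p=[U\ge1-p],$$
where brackets denote the indicator. Then $C_p$ is a monotone function with mean $p$, and it is non-decreasing in $p$. Let $C'_p$ be the same construction on a second block. For dyadic $u\ne v$ and $t\le s$, set
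$$g_{u,v}=\overline xC_u\lor xC_v,\qquad \ell_{t,s}[g]=C'_t\lor gC'_s.$$
The function $\ell_{t,s}[g]$ is monotonically modular in $g$, and its cofactors have means $t$ and $s$.

**Masking.** The next lemma hides auxiliary variables from a random coalition. It rests on the standard noise sensitivity of recursive majority (see [O'Donnell, 2014]).

Given $f$ and a set $R$ of *masked* variables, let $f^{(k)}$ arise by replacing each variable in $R$ with a depth-$k$ recursive majority of $3^k$ fresh variables. Let $\widetilde f$ be the $[0,1]$-valued function obtained by averaging $f$ over $R$. Masking preserves monotonicity and monotone modularity. In all applications, $R$ consists of the auxiliary blocks above.

**Lemma 2.** *For $x\notin R$,*
$$\lim_{k\to\infty}V_x(f^{(k)})=m\,\mathbf I_x(f)+\int_{[0,1)}V_x^q(\widetilde f)\,d\mu(q).$$

*Proof.* The majorities are independent uniform bits, so $\mathbf I_x(f^{(k)})=\mathbf I_x(f)$.

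Fix $q<1$. Let $\xi_k$ be the conditional mean of one majority, in $\pm1$ encoding, given its revealed inputs. It is centered, and $\xi_{k+1}$ is distributed as $(\xi+\xi'+\xi''-\xi\xi'\xi'')/2$ for three independent copies of $\xi_k$. Hence $e_k=\mathbb E[\xi_k^2]$ satisfies $e_0=q$ and
$$e_{k+1}=\tfrac14(3e_k+e_k^3)\le\tfrac14(3+q^2)\,e_k.$$
So $\xi_k\to0$ in probability.

Now fix a partial assignment $\mathbf a$ of unmasked variables. The conditional mean of $f^{(k)}_{\mathbf a}$ given the revealed majority inputs is a fixed multilinear polynomial in the conditional means of the majorities. It therefore tends to $\mathbb E[\widetilde f_{\mathbf a}]$ in probability.

If this limit lies in $(0,1)$, then $\kappa$ is continuous there. Otherwise $f_{\mathbf a}$ is constant, and the conditional mean equals its limit. In both cases, the expected constancy tends to $\kappa(\mathbb E[\widetilde f_{\mathbf a}])$. Summing over the finitely many $\mathbf a$ gives $V_x^q(f^{(k)})\to V_x^q(\widetilde f)$. Dominated convergence in (A.2) finishes the proof. ∎

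## B Proofs for Section 3

**Proof of Lemma 1.** We have $f=f_{g/0}+(f_{g/1}-f_{g/0})g$, where $g$ and the cofactors depend on disjoint sets of variables. Hence $\mathbb E[f_{\mathbf a;\mathbf b;x/0}]=T_{t,s}u$ and $\mathbb E[f_{\mathbf a;\mathbf b;x/1}]=T_{t,s}v$. Apply (A.1) to $f$, $g$ and $f[g/x]$. ∎

**Proof of Proposition 1.** By HJBD's theorem, only ModEC is at issue. Let $f$ encapsulate $h$ on $g$, and put $a=|\mathtt{dep}(g)|-1$ and $b=n-1-a$. In Lemma 1, we have $u,v\in G_a$. The parameters $t,s$ of $f$ and $t',s'$ of $h$ lie in $G_b$ and satisfy $t\le t'\le s'\le s$. So the inequalities imply ModEC.

Conversely, the inequality is trivial for $u=v$. For $u\neq v$, it is ModEC at $S=\varnothing$ for $\ell_{t,s}[g_{u,v}]$ and $\ell_{t',s'}[g_{u,v}]$. ∎

The following lemma contains the analytic part of the characterization.

**Lemma 3.** *Let $\eta\ge0$ and $\Delta(u,v)=J(u,v)+\eta|u-v|$. The following are equivalent:*

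- *(i) $\Delta(Au,Av)\le\Delta(u,v)$ for all $u,v\in[0,1]$ and all non-decreasing affine $A\colon[0,1]\to[0,1]$.*
- *(ii) $\Delta(\lambda u,\lambda v)\le\Delta(u,v)$ for all dyadic $\lambda,u,v\in(0,1)$.*
- *(iii) $\kappa$ is $\eta$-regular.*

*Proof.* Clearly (i) implies (ii).

*(ii) implies (iii).* By continuity, (ii) holds for all real $\lambda,u,v\in(0,1)$. Thus $\lambda\mapsto\Delta(\lambda u,\lambda v)$ is non-decreasing near $\lambda=1$. Let $\kappa'_\pm$ be the one-sided derivatives of $\kappa$, and let $\psi(u)=u\kappa'_+(u)$. Taking the right derivative at $\lambda=1$ gives
$$J_\psi(u,v)+\eta|u-v|\ge0.$$
Insert $u=u_0-\varepsilon$ and $v=u_0+\varepsilon$, and let $\varepsilon\downarrow0$. By convexity, $\kappa'_+(u_0\pm\varepsilon)\to\kappa'_\pm(u_0)$. We obtain $\frac{u_0}2(\kappa'_-(u_0)-\kappa'_+(u_0))\ge0$, so $\kappa$ is differentiable at every $u_0\in(0,1)$. This proves (iii).

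*(iii) implies (i).* For $u,v\in(0,1)$ and $0<\lambda\le1$,
$$\lambda\frac{d}{d\lambda}\Delta(\lambda u,\lambda v)=J_\psi(\lambda u,\lambda v)+\eta|\lambda u-\lambda v|\ge0.$$
So on $(0,1)$, the map $u\mapsto\lambda u$ does not increase $\Delta$. By the symmetry of $\kappa$, neither does $u\mapsto1-\lambda(1-u)$. Every non-constant $A$ is a composition of two such maps, because for $0\le t<s\le1$,
$$T_{t,s}u=s\Big(1-\frac{s-t}s(1-u)\Big).$$
Constant maps are trivial. This proves (i) for $u,v\in(0,1)$.

For the endpoints, write $\kappa=\kappa_0+\beta\kappa_{\rm ind}$ with $\kappa_0$ continuous and $\beta=1-\kappa(0+)\ge0$. The inequality for $J_{\kappa_0}(u,v)+\eta|u-v|$ extends to $[0,1]$ by continuity. For $u\ne v$, the gap $J_{\kappa_{\rm ind}}(u,v)$ is half the number of endpoints among $u,v$. A non-constant $A$ maps $(0,1)$ into itself, so it cannot increase this number. ∎

**Proof of Theorem 2.** Put $\eta=m/(1-m)$. Again, only ModEC is at issue.

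*Sufficiency.* Let $\kappa$ be $\eta$-regular, let $f$ encapsulate $h$ on $g$, and let $x\in\mathtt{dep}(g)$. Fix $S$, and take the random parameters $u,v$ and $t\le t'\le s'\le s$ of $f$ and $h$ from Lemma 1.

If $t<s$, let $A$ be the affine map with $At=t'$ and $As=s'$. Its slope $\lambda$ lies in $[0,1]$, so $A0=t'-\lambda t\ge0$ and $A1=s'+\lambda(1-s)\le1$. Since $T_{t',s'}=A\circ T_{t,s}$, Lemma 3 gives
$$J(T_{t',s'}u,T_{t',s'}v)-J(T_{t,s}u,T_{t,s}v)\le\eta\,|u-v|\,\big((s-t)-(s'-t')\big).$$
For $t=s$, both sides vanish.

The two random factors on the right are independent and non-negative. The first has mean at most $\mathbf I_x(g)$, and the second has mean $\mathbf I_g(f)-\mathbf I_g(h)$. Taking means and using the chain rule for the influence yields
$$\partial_x\mathrm H^\kappa_h(S)+\eta\,\mathbf I_x(h)\le\partial_x\mathrm H^\kappa_f(S)+\eta\,\mathbf I_x(f).\tag{B.1}$$
By (A.2), $V_x(f)=\int_{[0,1)}(V^q_x(f)+\eta\,\mathbf I_x(f))\,d\mu(q)$, and likewise for $h$. Hence $V_x(h)\le V_x(f)$.

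*Necessity.* If $\kappa$ is not $\eta$-regular, Lemma 3 gives dyadic $\lambda$ and $u<v$ in $(0,1)$ with $\Delta(\lambda u,\lambda v)>\Delta(u,v)$. Take the monotone functions $g=g_{u,v}$ and $h=gC'_\lambda$, and mask all variables except $x$. Then
$$\widetilde g=u+(v-u)x,\quad \widetilde h=\lambda\widetilde g,\quad \mathbf I_x(g)=v-u,\quad \mathbf I_x(h)=\lambda(v-u).$$
By Lemma 2,
$$V_x(g^{(k)})\to(1-m)\Delta(u,v),\qquad V_x(h^{(k)})\to(1-m)\Delta(\lambda u,\lambda v).$$
So $V_x(h^{(k)})>V_x(g^{(k)})$ for large $k$. This has the claimed form. It violates ModEC because $g^{(k)}$ encapsulates $h^{(k)}$ on $g^{(k)}$. ∎

**Proof of Theorem 1.** A differentiable convex function has a continuous derivative, and a continuous midpoint-convex function is convex. Hence statement 4 says exactly that $\kappa$ is $0$-regular. It implies statement 1 by (B.1) with $\eta=0$. Statement 1 implies statements 2 and 3 by averaging. Each of these implies statement 4 by Theorem 2 with $m=0$. ∎

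**Proof of Corollary 1.** For $\kappa_{\log}$, we have $\psi''(u)=1/(u(1-u)^2\ln2)>0$. For $\kappa_{\rm ind}$, we have $\psi=0$. The measure $\kappa_{\rm abs}$ is not differentiable at $1/2$, so it is not $\eta$-regular for any $\eta$.

For $\kappa=|2u-1|^\alpha$ with $\alpha>1$ and $u\ne1/2$, we have $u\psi''=(u^2\kappa'')'$. Convexity of $\psi$ thus requires $u^2|2u-1|^{\alpha-2}$ to be non-decreasing on each side of $1/2$. This fails on the left if $\alpha>2$, and on the right if $\alpha<2$. For $\alpha=2$, the function $\psi=8u^2-4u$ is convex. ∎

## C Proofs for Section 4

### Proof of Theorem 3

In this proof, $V=\mathfrak E\circ\mathrm H^\kappa$.

*Sufficiency.* This direction holds for every $n$. Case (a) is the influence.

In case (b), $J(u,v)=(u-v)^2$ on $G_{n-1}$. So the parameters in Lemma 1 satisfy
$$J(T_{t,s}u,T_{t,s}v)=J(u,v)\,J(t,s).\tag{C.1}$$
Variables are revealed independently, so $(u,v)$ and $(t,s)$ remain independent when $S$ is random. The chain rule follows.

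In case (c), at most one variable is hidden. All arguments of $J$ in Lemma 1 then lie in $G_1$, where $\kappa(1/4)=0$ gives $J(u,v)=|u-v|$. For monotonically modular $f$, we get
$$\partial_x\mathrm H^\kappa_f(S)=\partial_x\mathrm H^\kappa_g(S)\cdot\mathbb E[s-t],\qquad \partial_x\mathrm H^\kappa_{f[g/x]}(S)=\mathbb E[s-t].$$
Since $\mathbb E[s-t]=\mathbb E[f_{g/1}-f_{g/0}]$ does not depend on $S$, the weak chain rule follows.

*Necessity.* Assume the weak chain rule. Let $\pi_k$ be the probability that $k$ given variables are all revealed. Put
$$\gamma=\kappa(\tfrac14)=J(\tfrac14,\tfrac34),\qquad j=\tfrac12-\gamma=J(0,\tfrac12)=J(\tfrac12,1).$$

*Case $\gamma=0$.* Then $\kappa$ vanishes on $[\frac14,\frac34]$, and $V_x(xz)=V_x(x\lor y)=\frac12$. The chain rule demands $V_x((x\lor y)z)=\frac14$. The contribution of $x$ to this function is $\frac14$ if $y$ or $z$ is revealed, and $J(\frac14,\frac12)=0$ otherwise. Hence $y$ and $z$ are never both hidden, which is (c).

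*Case $\gamma>0$.* For $P_k=x\oplus y_1\oplus\dots\oplus y_k$ with $0\le k\le n-2$, (A.1) gives
$$V_x(P_k)=\pi_k,\qquad V_x(P_kz)=\tfrac12\pi_{k+1}+j(\pi_k-\pi_{k+1})=j\pi_k+\gamma\pi_{k+1}.$$
The identity $V_x(P_kz)=V_x(P_k)V_x(xz)$ now says $\pi_{k+1}=\pi_k\pi_1$. So $\pi_k=q^k$ for $q=\pi_1$ and all $k\le n-1$. Inclusion–exclusion yields $c(k)=q^k(1-q)^{n-1-k}$. If $q=1$, we are in case (a). Assume $q<1$.

We claim that (C.1) holds for all $u,v\in G_a$ and $t\le s$ in $G_b$ with $a+b\le n-1$. We use induction on $a+b$. The case $u=v$ is trivial. Otherwise, take $g=g_{u,v}$ and $f=\ell_{t,s}[g]$ with blocks of sizes $a$ and $b$.

By Lemma 1 and independence, $0=V_x(f)-V_x(g)V_g(f)$ is the expected difference of the two sides of (C.1), evaluated at the conditional means. If any block variable is revealed, this difference vanishes by induction. The remaining event has probability $(1-q)^{a+b}>0$, and on it the conditional means are $u,v,t,s$. This proves the claim.

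Since $n\ge4$, the claim includes
$$J(\tfrac14,\tfrac12)=J(\tfrac12,1)J(0,\tfrac12)=j^2,\qquad J(\tfrac14,\tfrac12)=J(0,\tfrac12)J(\tfrac14,\tfrac34)=j\gamma,$$
as well as $J(\frac14,\frac58)=j\,J(\frac14,1)$. If $j=0$, then $\kappa$ is affine on $[0,\frac12]$, so $\kappa=\kappa_{\rm abs}$. But then $J(\frac14,\frac58)=\frac14$, a contradiction. Therefore $j=\gamma=\frac14$.

Applying the claim repeatedly with $(u,v)=(0,\frac12)$ and $(\frac12,1)$ gives
$$J\big(i2^{-b},(i+1)2^{-b}\big)=4^{-b}\qquad(b\le n-1,\ 0\le i<2^b).$$
These equations determine $\kappa$ on $G_{b+1}$ from its values on $G_b$, and $\kappa_{\rm quad}$ satisfies them. This proves (b).

Finally, the full chain rule applied to $P_{k+1}=P_k\oplus y_{k+1}$ gives $\pi_k=\pi_1^k$ regardless of $\gamma$. In case (c), we then have $(1-\pi_1)^{n-1}=c(0)=0$, which is (a). ∎

### Proof of Theorem 4

Statement 1 trivially implies statement 2.

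**Statement 3 implies statement 1.** In cases (a) and (b), $V$ obeys the chain rule. For the other cases, let $f$ be modular in $g$, and let $x\ne y$ in $\mathtt{dep}(g)$ satisfy $V_x(g)\ge V_y(g)$.

*Case (c).* We have $V_x(g)=J(e-d_x,e+d_x)$ with $e=\mathbb E[g]$ and $d_x=\frac12|\mathbb E[g_{x/1}]-\mathbb E[g_{x/0}]|$. The map $d\mapsto J(e-d,e+d)$ is convex, vanishes at $0$ and is positive for $d>0$. It is thus strictly increasing, so $d_x\ge d_y$. Passing to $f$ moves the common center to $\mathbb E[f]$ and multiplies $d_x$ and $d_y$ by the same factor. Hence $V_x(f)\ge V_y(f)$.

*Case (d).* Here $V=m\mathbf I+(1-m)V^0$, and we may assume $m<1$. Call a variable of $g$ *canalizing* if one of its two cofactors is constant. As $g$ depends on at least two variables, $V^0$ equals $\frac12$ for canalizing variables of $g$ and $0$ for the others.

A canalizing variable $z$ has maximal influence. Indeed, up to negations $g=zg'$, and then $\mathbf I_w(g)=\frac12\mathbf I_w(g')\le\mathbb E[g']=\mathbf I_z(g)$ for $w\ne z$.

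If $y$ is canalizing, then $V_x(g)\ge V_y(g)$ forces $x$ to be canalizing too. Their constant cofactors agree, as one sees by fixing both variables. Up to negations, $g=xyg''$, so $V_x(f)=V_y(f)$ by Type.

If $y$ is not canalizing, then $V^0_y(f)=0$ by Lemma 1. Moreover, $m\mathbf I_x(g)\ge m\mathbf I_y(g)$, because either $x$ is canalizing or $V^0_x(g)=0$. Hence $V_x(f)\ge m\mathbf I_x(f)\ge m\mathbf I_y(f)=V_y(f)$.

**Statement 2 implies statement 3.** We prove four implications. Note that weak rank preservation also preserves ties.

*Step 1: If $\mu((0,1))>0$, then $\kappa=\kappa_{\rm quad}$.* For dyadic $p\in(0,1)$ and dyadic $t<s$, let
$$g=z\,x\,C_p\ \lor\ \overline z\,\overline{(yC_p)},\qquad f=\ell_{t,s}[g],$$
and mask all variables except $x,y,z$. Swapping $x$ with $y$ and negating $z$ turns $g^{(k)}$ into its negation. By HJBD's theorem, $V_x(g^{(k)})=V_y(g^{(k)})$, and so $V_x(f^{(k)})=V_y(f^{(k)})$.

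We compute the limits of these values. Both influences in $f$ equal $p(s-t)/2$. If $z$ is hidden, $\widetilde f$ averages to $T_{t,s}(\frac12+\frac p2(x-y))$. This function is invariant under $(x,y)\mapsto(1-y,1-x)$, so it contributes equally to $x$ and $y$. The case that $z$ is revealed leaves
$$V^q_x(\widetilde f)-V^q_y(\widetilde f)=\frac q2\Big(J\big(t,t+p(s-t)\big)-J\big(s-p(s-t),s\big)\Big).$$
Since $\int_{[0,1)}q\,d\mu>0$, Lemma 2 shows that the two gaps are equal.

Take $s=t+3d$ with dyadic $d>0$, and let $p\to2/3$. All arguments of $\kappa$ that move converge to points of $(0,1)$, so
$$J(t,t+2d)=J(t+d,t+3d).$$
Thus $\kappa$ has constant second differences on each grid $G_a$ with $a\ge2$, endpoints included. On this grid it is a quadratic polynomial with values $1,0,1$ at $0,\frac12,1$. Continuity on $(0,1)$ gives $\kappa=\kappa_{\rm quad}$.

*Step 2: If $0<m<1$, then $\kappa=\kappa_{\rm ind}$.* For dyadic $0<u<v<1$ and dyadic $0<\theta\le\min(u,1-v)$, define
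$$g=\big[(U+\theta y)\bmod1<u+(v-u)x\big],\qquad f=\ell_{t,s}[g],\tag{C.2}$$
and mask all variables except $x,y$. Then $\widetilde g=u+(v-u)x$, $\mathbf I_x(g)=v-u$ and $\mathbf I_y(g)=2\theta$. With $\varepsilon=2\theta-(v-u)$, Lemma 2 gives
$$V_x(f^{(k)})-V_y(f^{(k)})\to(1-m)J(T_{t,s}u,T_{t,s}v)-m(s-t)\varepsilon.\tag{C.3}$$

A constancy measure that is locally affine on $(0,1)$ is constant there by symmetry, and so equals $\kappa_{\rm ind}$. If $\kappa\ne\kappa_{\rm ind}$, we can therefore choose $u,v$ with $J(u,v)>0$ and $v-u<\min(u,1-v)$. Choose $\theta$ such that $0<m\varepsilon<(1-m)J(u,v)$.

For $(t,s)=(0,1)$, we have $f=g$, and the limit in (C.3) is positive. Now let $[t,s]$ shrink around a point where $\kappa$ is differentiable. Then $J(T_{t,s}u,T_{t,s}v)=o(s-t)$, so the limit becomes negative. For large $k$, this contradicts weak rank preservation.

*Step 3: If $\mu=\delta_0$ and $\kappa$ is not strictly convex, then $\kappa=\kappa_{\rm ind}$.* Choose dyadic $0<u<v<1$ with $J(u,v)=0$, and take $g,f$ from (C.2) without masking. Then $V_x(g)=V_y(g)=0$. Hence
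$$J(T_{t,s}u,T_{t,s}v)=V_x(f)=V_y(f)=0$$
for all dyadic $t<s$. The open intervals $(T_{t,s}u,T_{t,s}v)$ cover $(0,1)$, so $\kappa$ is locally affine there.

*Step 4: If $\kappa=\kappa_{\rm quad}$ and $m=0$, then $\mu$ is a point mass.* For dyadic $\alpha,\beta\in(0,\frac14]$, let
$$P=\tfrac12+\alpha(-1)^x+\beta(-1)^{y+z},\qquad g=[U\ge1-P],\qquad f=gw.$$
Mask the block of $U$, so that $\widetilde g=P$ and $\widetilde f=Pw$. Since $J(u,v)=(u-v)^2$, we have $V^q_x(P)=4\alpha^2$ and $V^q_y(P)=4\beta^2q$. For $Pw$, both values are multiplied by $(1+q)/4$.

If $\mu$ has positive variance, we can choose $\alpha,\beta$ with
$$\int q\,d\mu<\frac{\alpha^2}{\beta^2}<\frac{\int q(1+q)\,d\mu}{\int(1+q)\,d\mu}.$$
By Lemma 2, for large $k$ the variable $x$ ranks strictly above $y$ in $g^{(k)}$ and strictly below $y$ in $f^{(k)}$. This is a contradiction.

*Conclusion.* If $\mu((0,1))>0$, then Step 1 gives $\kappa=\kappa_{\rm quad}$, Step 2 gives $m=0$, and Step 4 gives (b). Otherwise $\mu=(1-m)\delta_0+m\delta_1$. Then $m=1$ is (a), $0<m<1$ gives (d) by Step 2, and $m=0$ gives (c) or (d) by Step 3. ∎

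## D Proofs for Section 5

### Proof of Theorem 5

Let $\mathfrak I$ be $\mathbf B^\rho$ or $\mathbf{MB}^\rho$. Neither is affected by adding dummy variables. The stated conditions are sufficient by HJBD's results. For necessity, we derive the weak chain rule from weak rank preservation by a mixture argument, as in the uniqueness of expected utility.

*Mixtures.* Fix $p\in(0,1)$. Choose threshold functions $w_N=[r_1+\dots+r_N\ge\theta_N]$ on fresh variables with $\mathbb E[w_N]\to p$. We claim that for fixed $h,h'$,
$$\mathfrak I_x(w_Nh\lor\overline{w_N}h')\to p\,\mathfrak I_x(h)+(1-p)\,\mathfrak I_x(h').\tag{D.1}$$

Fix $L\geq1$. With probability $1-O(L/\sqrt N)$, flipping at most $L$ variables cannot change $w_N$. On this event, a set of size at most $L$ meets the conditions defining $\mathfrak I$ for the combined function exactly when it does so for the selected branch. The two least sizes therefore coincide or both exceed $L$, and their shares differ by at most $\rho(L)$. Letting $N\to\infty$ and then $L\to\infty$ proves (D.1).

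*The weak chain rule.* Let $f$ be monotonically modular in $g$, let $x\in\mathtt{dep}(g)$, and let $y$ be fresh. Put
$$g_N=w_Ng\lor\overline{w_N}y,\qquad f_N=g_Nf_{g/1}\lor\overline{g_N}f_{g/0}=w_Nf\lor\overline{w_N}f[g/y].$$
Then $f_N$ is monotonically modular in $g_N$. By (D.1), the values of $x$ and $y$ tend to $p\,\mathfrak I_x(g)$ and $1-p$ in $g_N$. In $f_N$, they tend to $p\,\mathfrak I_x(f)$ and $(1-p)\mathfrak I_g(f)$. With $\zeta=(1-p)/p$, weak rank preservation gives
$$\zeta<\mathfrak I_x(g)\implies\mathfrak I_x(f)\ge\zeta\,\mathfrak I_g(f),\qquad \zeta>\mathfrak I_x(g)\implies\mathfrak I_x(f)\le\zeta\,\mathfrak I_g(f).$$
Here $\zeta>0$ is arbitrary, and $\mathfrak I_x(g)\ge\mathbf I_x(g)>0$. Hence $\mathfrak I_x(f)=\mathfrak I_x(g)\mathfrak I_g(f)$.

For $\mathbf B^\rho$, HJBD's result now gives $\rho=\rho_{\rm step}$. For $\mathbf{MB}^\rho$, put $\lambda=\rho(1)$. Iterating the weak chain rule yields
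$$2^{-k}\sum_{i=0}^k\binom ki\rho(i)=\mathbf{MB}^\rho_x(xy_1\cdots y_k)=\Big(\frac{1+\lambda}2\Big)^k.$$
Induction gives $\rho(k)=\lambda^k$, and $\rho(k)\to0$ gives $\lambda<1$. ∎

### Proof of Theorem 6

We have $(\mathfrak E^\mu\circ\nu)_x(f)=(\mathfrak E^{\mu'}\circ\omega)_x(\overline f)$, where $\mu'$ is the image of $\mu$ under $q\mapsto1-q$. Negating both $f$ and $g$ preserves (monotone) modularity, so it suffices to treat $\omega$.

Write $W=\mathfrak E^\mu\circ\omega$ and $W^q=\mathfrak E^{\delta_q}\circ\omega$. The two factors in the weak chain rule for $\omega$ depend on disjoint parts of the coalition. Hence each $W^q$ obeys the weak chain rule.

*Statement 1.* Sufficiency was just shown. Conversely, $W_x(xyz)=W_x(xy)^2$ reads $\int q^2d\mu=(\int q\,d\mu)^2$, so $\mu$ is a point mass.

*Statement 2.* For $x\ne y$ in $\mathtt{dep}(g)$, put
$$\phi_g(q)=W^q_x(g)-W^q_y(g)=\mathbb E\big[\omega_g(S\cup\{x\})-\omega_g(S\cup\{y\})\big],$$
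where $S$ contains each variable of $X\setminus\{x,y\}$ independently with probability $q$. For $f$ monotonically modular in $g$,
$$W_x(f)-W_y(f)=\int\phi_g(q)\,W^q_g(f)\,d\mu(q).\tag{D.2}$$

If $\phi_g(0)>0$, then $\omega_g(\{x\})=1$. If $\phi_g(1)>0$, then $\omega_g(X\setminus\{x\})=0$. As $\omega_g$ is monotone, either case gives $\phi_g\ge0$ everywhere. The same holds with signs reversed. So $\phi_g$ can take opposite signs only at two points of $(0,1)$.

If the support of $\mu$ has at most one point in $(0,1)$, then $\int\phi_g\,d\mu\ge0$ therefore implies $\phi_g\ge0$ $\mu$-almost everywhere. By (D.2), ranks are weakly preserved.

Conversely, let $0<q_1<q_2<1$ be support points. Take
$$g=xz\lor yB,\qquad B=\big[r_1+\dots+r_N\ge N(q_1+q_2)/2\big].$$
Then $\phi_g(q)=q-\Pr_q[B=1]$, so $\phi_g(q_1)>0>\phi_g(q_2)$ for large $N$. For $f=(g\lor z_1\lor\dots\lor z_b)w_1\cdots w_a$, we have $W^q_g(f)=q^a(1-q)^b$.

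Under weak rank preservation, the integrals $\int\phi_g(q)\,q^a(1-q)^b\,d\mu$ would all be non-negative or all be non-positive. By Bernstein approximation, the same would hold for $\int\phi_g\chi\,d\mu$ with $\chi\ge0$ continuous. Taking for $\chi$ the positive and the negative part of $\phi_g$ gives a contradiction.

*Statement 3.* The function $\overline g$ is modular in $g$, so a rank-preserving value carries ties from $g$ to $\overline g$. For $g=\overline x(y\oplus z)$, we have $\phi_g=0$ and $\phi_{\overline g}(q)=1-q$. This forces $\mu=\delta_1$. For $g=x\lor yz$, we have $\phi_g(1)=0$ and $\phi_{\overline g}(1)=1$, which excludes $\delta_1$ as well. ∎
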